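\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\defbold}{\textbf}

\begin{document}

\title{Inverse system characterizations of profinite groups whose proper quotients lie virtually in a formation}
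\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reid described the (hereditarily) just infinite profinite groups as limits of inverse systems of a prescribed form. We extend this to groups that are just not virtually pro-$\F$, where $\F$ is a formation closed under normal subgroups. If $\F$ is saturated or has bounded nilpotency class, we obtain a criterion that accounts for all such groups. In particular, we dispense with both finite generation and the Fitting-free hypothesis in the setting of Klopsch and Quick. For general $\F$ we need a hypothesis on normal subgroups, and some hypothesis is unavoidable: for the formation of metabelian groups, no universal criterion exists.
\end{abstract}

\section{Introduction}

\begin{notn}
Groups are profinite, subgroups are closed and homomorphisms are continuous; commutator subgroups and normal closures are formed topologically. The maps in an inverse system are surjective, and $U\unlhd_o G$ means that $U$ is open and normal in $G$.

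Throughout, $\F$ is a nonempty class of finite groups closed under quotients, finite subdirect products and normal subgroups, that is, a formation closed under normal subgroups. We write $K^\F$ for the least normal subgroup of $K$ with pro-$\F$ quotient. The class $\F$ is \emph{saturated} if $E/\Phi(E)\in\F$ implies $E\in\F$ for finite groups $E$. Examples are the trivial, nilpotent, supersoluble and soluble groups, and the $p$-groups. The class of finite nilpotent groups of class at most $c$ is denoted by $\mc N_c$.
\end{notn}

Call a profinite group $G$ \defbold{$\F$-just infinite} if $G$ is not virtually pro-$\F$, but $G/N$ is virtually pro-$\F$ for each nontrivial normal subgroup $N$. If all open subgroups of $G$ have this property, call $G$ \defbold{hereditarily $\F$-just infinite}. When $\F$ is the class of trivial groups, these are the usual (hereditarily) just infinite groups.

Following work of Wilson \cite{Wil}, Reid \cite[Theorem~1.1]{ReidInv} found conditions on an inverse system that force its limit to be just infinite, and that are universal: each just infinite profinite group has an inverse system satisfying them. Klopsch and Quick \cite[Sections~3 and~4]{KQ} extended the theorem and its hereditary version to $\mc N_c$-just infinite groups, which they call JNN$_c$F groups. Their inverse systems consist of virtually nilpotent profinite groups. They assume that the limit is finitely generated and Fitting-free, the latter meaning that it has no nontrivial abelian normal subgroup.

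Both results rest on finiteness theorems. In a just infinite group, an open subgroup contains all but finitely many normal subgroups (\cite[Theorem~36]{BGJMS}, \cite[Theorem~A]{Rei}), and in \cite{KQ} the same is proved for the subgroups $\gamma_{c+1}(K)$ with $K\unlhd_o G$. Such finiteness fails for general $\mc N_1$-just infinite groups (Example~\ref{ex:big}). We replace it with a local argument that applies to every $\F$, and obtain the following.

\begin{thm}\label{thm:main}
Let $\Lambda=\{(G_n)_{n>0},\rho_n:G_{n+1}\to G_n\}$ be an inverse system of profinite groups. Let $\triv\ne A_n\le B_n$ be normal subgroups of $G_n$ with $B_n$ open, and put $P_n=\rho_n(A_{n+1})$. Assume, for all $n$:
\begin{enumerate}[(i)]
\item $A_{n+1}>\ker\rho_n\ge P_{n+1}$;
\item $A_n$ has only one maximal $G_n$-invariant subgroup;
\item every normal subgroup of $G_n$ not contained in $B_n$ contains $P_n$;
\item $B_n/A_n$ is pro-$\F$, but $B_n$ is not;
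\item the preimages of $B_1,B_2,\dots$ in $\varprojlim G_n$ form a descending chain with trivial intersection.
\end{enumerate}
Then $\varprojlim G_n$ is $\F$-just infinite. In the other direction, an $\F$-just infinite group $G$ is the limit of such a system, with every $G_n$ virtually pro-$\F$, in each of the following cases:
\begin{enumerate}[(a)]
\item no nontrivial normal subgroup of $G$ is both pronilpotent and pro-$\F$;
\item $\F$ is saturated;
\item $\F\subseteq\mc N_c$ for some $c$, and $G$ is not virtually nilpotent.
\end{enumerate}
\end{thm}

For the class of trivial groups, (iv) says that $B_n=A_n$, condition (v) follows from (i) once $G_1$ is discarded, and (b) holds. In that case we recover Reid's theorem. Case (c) contains all the groups treated by Klopsch and Quick. The virtually nilpotent groups have to be excluded from it (Example~\ref{ex:heis}). They are included in our second criterion, which uses only finite groups, at the price of conditions that are no longer confined to consecutive terms.

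\begin{thm}\label{thm:finite}
Let $\Lambda=\{(G_n)_{n>0},\rho_n:G_{n+1}\to G_n\}$ be an inverse system of finite groups, and let $K_{m,n}$ be the kernel of $G_m\to G_n$ for $m\ge n$. Suppose that for some $r$ there are series $G_n=Z_{n,0}\ge\dots\ge Z_{n,r}=\triv$ of normal subgroups, with $\rho_n(Z_{n+1,j})=Z_{n,j}$, such that for all $m>n$ and $j<r$:
\begin{enumerate}[(i)]
\item $\ker\rho_n\notin\F$;
\item every normal subgroup of $G_m$ that lies in $Z_{m,j}$ but not in $Z_{m,j+1}K_{m,n}$ contains $K_{m,n+1}^\F$.
\end{enumerate}
Then $\varprojlim G_n$ is $\F$-just infinite. If $\F$ is saturated or contained in some $\mc N_c$, then every $\F$-just infinite group arises in this way. In each of the cases (a)--(c) of Theorem~\ref{thm:main}, the group $G$ arises with $r=1$.
\end{thm}

Hereditary versions of both theorems are proved in Section~\ref{sec:her}.

One would like a universal criterion for every $\F$. We show that this is impossible, even if `criterion' is allowed to mean any analytic set of inverse systems of finite groups (Definition~\ref{def:crit}).

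\begin{thm}\label{thm:none}
Suppose that, for some prime $p$, the class $\F$ contains all finite $p$-groups with elementary abelian derived subgroup, but does not contain all finite $p$-groups. Then there is no universal criterion for the $\F$-just infinite property, nor for the hereditarily $\F$-just infinite property.
\end{thm}

This settles the question for all outer commutator words, that is, words built from distinct variables by nesting commutators.

\begin{cor}\label{cor:words}
Let $\F$ be the class of finite groups satisfying a given outer commutator word. The (hereditarily) $\F$-just infinite property has a universal criterion if and only if $\F=\mc N_c$ for some $c$.
\end{cor}

\begin{rem}
Some formations, such as that of groups of exponent $5$, are covered neither by the unconditional part of Theorem~\ref{thm:finite} nor by Theorem~\ref{thm:none}. For these we characterize the groups satisfying (a), but we do not know whether a universal criterion exists.
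\end{rem}

\section{Preliminaries}

For any homomorphism $\phi$ defined on $K$ we have $\phi(K^\F)=\phi(K)^\F$, and if $N\unlhd K$ then $N^\F\le K^\F$. By passing to cores, a virtually pro-$\F$ group has an open \emph{normal} pro-$\F$ subgroup, and an open subgroup of $G$ is virtually pro-$\F$ exactly when $G$ is.

\begin{defn}[{\cite{Rei,ReidInv}}]
For $\triv\ne A\unlhd G$, let $\M_G(A)$ be the intersection of the maximal $G$-invariant subgroups of $A$. If there is only one of these, $A$ is \defbold{narrow} in $G$. For an open subgroup $H$ of $G$, let
\[
\Ob_G(H)=H\cap\bigcap\{N\unlhd G\mid N\nleq H\}.
\]
\end{defn}

Chief factors of a profinite group are finite, and each proper $G$-invariant subgroup of $A$ lies in a maximal one. Parts (i) and (ii) below are Lemmas~3.2 and~3.3 of \cite{ReidInv}, together with the proof of the latter.

\begin{lem}\label{lem:narrow}
Let $A$ and $X$ be normal subgroups of a profinite group $G$, with $A\ne\triv$.
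\begin{enumerate}[(i)]
\item If $A\le X\M_G(A)$, then $A\le X$.
\item For each chief factor $K/L$ of $G$, there is $R\unlhd G$ minimal subject to $R\le K$ and $R\nleq L$. It is narrow, with $RL=K$ and $\M_G(R)=R\cap L$.
\item If $\triv\ne X\le A$, then $\M_G(X)\le\M_G(A)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of (iii)]
If $A/M$ is a chief factor of $G$, then either $X\le M$ or $X/(X\cap M)$ is a chief factor of $G$. In both cases $\M_G(X)\le M$.
\end{proof}

The subgroups $U^\F$ will take over the role of the open normal subgroups, as the subgroups $\gamma_{c+1}(U)$ do in \cite{KQ}.

\begin{lem}\label{lem:basic}
Let $G$ be $\F$-just infinite and let $\triv\ne A\unlhd G$.
\begin{enumerate}[(i)]
\item We have $\triv\ne U^\F\le A$ for all sufficiently small $U\unlhd_o G$. Hence finitely many nontrivial normal subgroups of $G$ always have nontrivial intersection.
\item $A$ is infinite.
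\item $\M_G(A)\ne\triv$.
\item $G$ is countably based.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) restates the definition. A finite normal subgroup meets some open normal subgroup trivially, so (ii) follows from (i).

(iii) By Lemma~\ref{lem:narrow}(ii), $A$ contains a narrow subgroup $R$. Since $R$ is infinite and $R/\M_G(R)$ is finite, we have $\triv\ne\M_G(R)\le\M_G(A)$.

(iv) Choose open normal subgroups $U_1\ge U_2\ge\cdots$ with $U_n^\F\nleq U_{n+1}$, and let $D$ be their intersection. If $D\ne\triv$, there is $V\unlhd_o G$ containing $D$ with $V^\F\le D$. By compactness $U_n\le V$ for some $n$, and then $U_n^\F\le D\le U_{n+1}$. This contradiction shows that $D=\triv$.
\end{proof}

\section{Robust subgroups}

In this section $G$ is an $\F$-just infinite group. Each nontrivial normal subgroup contains some $U^\F$, and the problem is to choose $U$ uniformly. Our first aim is the following extension of the obliquity theorem of \cite{Rei}.

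\begin{thm}\label{thm:ob}
In each of the cases (a)--(c) of Theorem~\ref{thm:main}, we have $\Ob_G(H)\ne\triv$ for every open subgroup $H$ of $G$.
\end{thm}

\begin{defn}
A normal subgroup $N$ of $G$ is \defbold{robust} if there are $U\unlhd_o G$ and $\triv\ne R\unlhd G$ such that every normal subgroup $X$ with $N\le XU$ contains $R$.
\end{defn}

A normal subgroup that contains a robust subgroup is itself robust.

\begin{lem}\label{lem:compact}
Let $H$ be an open subgroup of $G$. If all normal subgroups not contained in $H$ are robust, then $\Ob_G(H)\ne\triv$.
\end{lem}

\begin{proof}
For $g\in G\setminus H$, let $U_g$ and $R_g$ witness that the normal closure of $g$ is robust. Any normal subgroup that meets $gU_g$ contains $R_g$. Finitely many cosets $gU_g$ cover $G\setminus H$. The intersection of the corresponding groups $R_g$ with the core of $H$ is nontrivial and lies in $\Ob_G(H)$.
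\end{proof}

Theorem~\ref{thm:ob} follows from this lemma and the next three propositions.

\begin{prop}\label{prop:a}
Let $N\unlhd G$. If $N$ is not pro-$\F$, or if $N$ is not pronilpotent, then $N$ is robust.
\end{prop}

\begin{proof}
Suppose that $R=N^\F$ is nontrivial. By Lemma~\ref{lem:basic} there is $U\unlhd_o G$ with $U^\F\le\M_G(R)$. If $X\unlhd G$ and $N\le XU$, then the image of $N$ in $G/X$ is a normal subgroup of the image of $U$. Hence
\[
R=N^\F\le XU^\F\le X\M_G(R),
\]
and $R\le X$ by Lemma~\ref{lem:narrow}(i).

If $N$ is not pronilpotent, it fails to centralize some chief factor $K/L$ of $G$. Put $U=\CC_G(K/L)$ and take $R$ as in Lemma~\ref{lem:narrow}(ii). If $N\le XU$, then $X\nleq U$, so $[R,X]\nleq L$. Minimality gives $R=[R,X]\le X$.
\end{proof}

\begin{prop}\label{prop:b}
If $\F$ is saturated, then every nontrivial normal subgroup of $G$ is robust.
\end{prop}

\begin{proof}
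By the Gasch\"utz--Lubeseder--Schmid theorem \cite[IV.4.6]{DH}, there are classes $f(p)$ such that a finite group $E$ lies in $\F$ if and only if each chief factor $S$ of $E$ satisfies $E/\CC_E(S)\in f(p)$ for all primes $p$ dividing $|S|$. Call a chief factor with this property \emph{good}.

It suffices to show that $A=K^\F$ is robust whenever $K\unlhd_o G$. Let $(U_n)$ be a countable base of open normal subgroups, and let $Y_n$ be the set of $a\in A$ whose normal closure in $G$ contains $U_n^\F$. This condition can be tested in finite quotients, so $Y_n$ is closed. The sets $Y_n$ cover $A\setminus\triv$. By Baire's theorem there are $n$, $a\in A$ and $U\unlhd_o G$ such that $U\le K$ and $a(A\cap U)\subseteq Y_n$.

Let $X\unlhd G$ with $A\le XU$. We will show that $X\ge U_n^\F$. By the modular law we may replace $X$ with $X\cap K$. Put $D=(X\cap A)U$. As a group with $K$-action, $XU/D$ is a quotient of $X/(X\cap A)\cong XA/A$, while $K/XU$ is a quotient of $K/A$. Thus every chief factor of $K/D$ is $K$-isomorphic to a chief factor of the pro-$\F$ group $K/A$, and so is good. Hence $K/D\in\F$, which means $A\le D$. It follows that $A=(X\cap A)(U\cap A)$, so $X$ meets $a(A\cap U)$ and therefore contains $U_n^\F$.
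\end{proof}

We write $[A,{}_iV]$ for $[A,V,\dots,V]$ with $i$ copies of $V$.

\begin{prop}\label{prop:c}
If $\F\subseteq\mc N_c$ and $G$ is not virtually nilpotent, then every nontrivial normal subgroup $N$ of $G$ is robust.
\end{prop}

\begin{proof}
The group $G$ is $\mc N_c$-just infinite, so we may take $\F=\mc N_c$. By Proposition~\ref{prop:a} we may assume that $N$ is nilpotent. Its centre then contains $A=\gamma_{c+1}(K)$ for some $K\unlhd_o G$, and it suffices to show that $A$ is robust. We write $A$ additively and regard it as a $G$-module. Each nonzero submodule $B$ has two properties:
\begin{align}
[A,{}_{c+1}V]&\le B &&\text{for all sufficiently small }V\unlhd_o G;\label{eq:1}\\
[B,{}_iV]&\ne0 &&\text{for all }V\unlhd_o G\text{ and all }i.\label{eq:2}
\end{align}
Indeed, for small $V$ we have $[A,{}_{c+1}V]\le\gamma_{c+1}(V)\le B$, and if also $[B,{}_iV]=0$ then $V$ would be nilpotent. It follows that a nonzero $G$-endomorphism $f$ of $A$ is injective: otherwise \eqref{eq:1} for $\ker f$ would contradict \eqref{eq:2} for $fA$.

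\smallskip
\emph{Claim. For each nonzero submodule $B$, there are a positive integer $k$ and an injective $G$-endomorphism $\theta$ of $A$, mapping every submodule into itself, such that $kA\le\theta A\le B$.}
\smallskip

Take $V\le K$ as in \eqref{eq:1}. The group induced by $K$ on $A$ is nilpotent, and by \eqref{eq:2} the group induced by $V$ is a nontrivial normal subgroup of it. So some element of $V$ induces an automorphism $y\ne1$ that commutes with the action of $K$. The $G$-conjugates $y_1,\dots,y_r$ of $y$ are finite in number, are induced by elements of $V$, and commute with $K$. They generate a commutative ring $\mc E$ of endomorphisms, each of which maps every submodule into itself.

The elementary symmetric functions of $y_1-1,\dots,y_r-1$ are $G$-endomorphisms. Suppose that they all vanish. Then $(y_i-1)^r=0$ for all $i$, so the submodule $A_0=\bigcap_i\ker(y_i-1)$ is nonzero. Choose $W\unlhd_o G$ inside $K$ with $[A,{}_{c+1}W]\le A_0$. The nonzero submodule $A_1=\sum_i(y_i-1)A$ then satisfies $[A_1,{}_{c+1}W]=0$, contrary to \eqref{eq:2}. Hence one of these symmetric functions, say $s$, is nonzero and therefore injective. It lies in the ideal of $\mc E$ generated by the $y_i-1$, so $\theta=s^{c+1}$ satisfies $\theta A\le[A,{}_{c+1}V]\le B$.

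Let $\overline{\mc E}$ be the ring induced by $\mc E$ on $A/s^{c+2}A$. By \eqref{eq:1} there is $q>0$ such that the ideal $J$ of $\overline{\mc E}$ generated by the $y_i^q-1$ satisfies $J^{c+1}=0$. The ring $\bQ\otimes(\overline{\mc E}/J)$ is a quotient of the rational group algebra of a finite abelian group, so it has no nonzero nilpotent elements. Since $s$ is nilpotent in $\overline{\mc E}$, we have $ls\in J$ for some integer $l>0$. Therefore $l^{c+1}s^{c+1}A\le s^{c+2}A$. As $s$ is injective, this gives $l^{c+1}A\le sA$, and the claim holds with $k=l^{(c+1)^2}$.

\smallskip
Now let $B$ be the submodule generated by a single nonzero element of $[A,{}_cK]$, and let $\theta$ be given by the claim for $B$. Put $R=\theta^{2(c+1)}A\ne0$. Applying \eqref{eq:1} and the claim to the nonzero submodule $\M_G(R)$, we find $V\unlhd_o G$ and $k>0$ with
\[
[A,{}_{c+1}V]+kA\le\M_G(R).
\]
The quotient $B/([B,V]+kB)$ is a cyclic module over the finite ring $(\bZ/k\bZ)[G/V]$, so it is finite. We can therefore choose $U\unlhd_o G$ such that $U\le K$ and $U\cap B\le[B,V]+kB$.

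Let $X\unlhd G$ with $A\le XU$. As before we may assume $X\le K$. Writing $X_0=X\cap A$, we have
\[
\theta A\le[A,{}_cK]\le[X,{}_cK][U,{}_cK]\le X_0+(U\cap A).
\]
Since $\theta(U\cap A)\le U\cap B$, a second application of $\theta$ gives $\theta^2A\le X_0+[A,V]+kA$. As $\theta$ commutes with $G$, induction yields $\theta^{2j}A\le X_0+[A,{}_jV]+kA$ for all $j$. Taking $j=c+1$ gives $R\le X_0+\M_G(R)$, and so $R\le X$.
\end{proof}

For virtually nilpotent groups we obtain uniformity one layer at a time.

\begin{defn}
A series $G=Z_0\ge\dots\ge Z_r=\triv$ of normal subgroups is \defbold{oblique} if, for each $j<r$ and $U\unlhd_o G$, there is a nontrivial normal subgroup of $G$ contained in every $N\unlhd G$ that lies in $Z_j$ but not in $Z_{j+1}U$.
\end{defn}

Theorem~\ref{thm:ob} says that the series $G>\triv$ is oblique in cases (a)--(c).

\begin{prop}\label{prop:vn}
Suppose that $\F\subseteq\mc N_c$ and $G$ is virtually nilpotent. Let $F$ be the largest nilpotent normal subgroup of $G$, with upper central series $(\zeta_k(F))$ and class $d$. Then the series
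\[
G\ge F=\zeta_d(F)>\dots>\zeta_1(F)>\triv
\]
is oblique. If $G$ is hereditarily $\F$-just infinite, then the intersection of this series with any open subgroup $L$ is an oblique series of $L$.
\end{prop}

\begin{proof}
The group $F$ exists and is open, by Fitting's theorem. A normal subgroup not contained in $F$ is not pro-$\F$, so $\Ob_G(F)\ne\triv$ by Proposition~\ref{prop:a} and Lemma~\ref{lem:compact}. This deals with the top layer.

The centre $Z=\zeta_1(F)$ is a module for the finite group $G/F$. By Lemma~\ref{lem:basic}(i) and (ii), it is a torsion-free pro-$p$ group for some $p$, hence a Cartesian power of $\bZ_p$. The normal closure of $z\in Z$ is the $\bZ_p$-span of its finitely many conjugates. Thus any two nonzero submodules of $\bQ_p\otimes_{\bZ_p}Z$ meet nontrivially, and by Maschke's theorem this module is irreducible. Consequently $Z$ has finite rank, and its nontrivial $G$-invariant subgroups are open in $Z$.

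Let $g\in\zeta_k(F)\setminus\zeta_{k-1}(F)$. Choose $x_1,\dots,x_{k-1}\in F$ such that the element $z=[g,x_1,\dots,x_{k-1}]$ of $Z$ is nontrivial, and let $R$ be its normal closure. For all $h$ in some neighbourhood of $g$ in $\zeta_k(F)$, we have $[h,x_1,\dots,x_{k-1}]\in z\M_G(R)$. By Lemma~\ref{lem:narrow}(i), each normal subgroup containing such an $h$ contains $R$. The compact set $\zeta_k(F)\setminus\zeta_{k-1}(F)U$ is covered by finitely many of these neighbourhoods, so the series is oblique.

For the last assertion, consider a nilpotent group $E$ with torsion-free centre. Its upper central factors are torsion-free \cite[5.2.19]{Rob}. Moreover $\zeta_k(E_0)=\zeta_k(E)\cap E_0$ for every open subgroup $E_0$. Indeed, for $g\in\zeta_l(E)\setminus\zeta_{l-1}(E)$ the map $(x_i)\mapsto[g,x_1,\dots,x_{l-1}]$ into the centre is multilinear and nontrivial, so it remains nontrivial on $E_0$.

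Now let $E$ be the largest nilpotent normal subgroup of $L$. By the second paragraph applied to $L$, its centre is torsion-free. The group $E_0=F\cap L$ is open in both $E$ and $F$, so
\[
\zeta_k(F)\cap L=\zeta_k(E_0)=\zeta_k(E)\cap E_0.
\]
Hence $E$ centralizes an open subgroup of each torsion-free factor $\zeta_k(F)/\zeta_{k-1}(F)$, and thus the whole factor. Let $S\unlhd G$ be the intersection of the centralizers of these factors. Then $F\le\zeta_d(S)$, so $\zeta_d(S)$ has finite index, and $\gamma_{d+1}(S)$ is finite by Baer's theorem \cite[14.5.1]{Rob}. It is therefore trivial, whence $S=F$ and $E=E_0$. The intersected series is thus the one given by the first assertion for $L$.
\end{proof}

\section{Characterizations of the $\F$-just infinite property}

With Theorem~\ref{thm:ob} in hand, we can follow the construction of \cite[Theorem~4.1]{ReidInv}, including its prescription of chief factors.

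\begin{thm}\label{thm:chief}
Let $G$ be $\F$-just infinite, with $\Ob_G(H)\ne\triv$ for all open $H$. Let $\mc C_1,\mc C_2,\dots$ be classes of finite groups such that, for each $n$ and each $\triv\ne N\unlhd G$, some chief factor $K/L$ of $G$ with $K\le N$ belongs to $\mc C_n$. Then $G$ is the limit of a system of virtually pro-$\F$ groups satisfying (i)--(v) of Theorem~\ref{thm:main}, in which $P_n$ is a minimal normal subgroup of $G_n$ belonging to $\mc C_n$.

Conversely, the limit $G$ of any system satisfying (i)--(v) is $\F$-just infinite, and $\Ob_G(H)\ne\triv$ for all open $H$.
\end{thm}

\begin{proof}
Let $(W_n)_{n>0}$ be a base of open normal subgroups of $G$. Put $U_0=G$ and choose a narrow subgroup $K_1\le W_1$. Given a narrow subgroup $K_n\le W_n\cap U_{n-1}$, choose $U_n\unlhd_o G$ such that $K_n\le U_n\le W_n\cap U_{n-1}$ and $U_n/K_n$ is pro-$\F$. Put $D_n=\M_G(K_n)$. By Lemmas~\ref{lem:narrow} and~\ref{lem:basic}, there is a narrow subgroup
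\begin{equation}\label{eq:choice}
K_{n+1}\le D_n\cap U_n^\F\cap\Ob_G(U_n)\cap W_{n+1}
\end{equation}
with $K_{n+1}/\M_G(K_{n+1})\in\mc C_n$. Define
\[
G_n=G/D_{n+1},\qquad A_n=K_n/D_{n+1},\qquad B_n=U_n/D_{n+1},
\]
and take the quotient maps as $\rho_n$. The groups $D_n$ are nontrivial and descend to $\triv$, so each $G_n$ is virtually pro-$\F$ and $G=\varprojlim G_n$. We have $P_n=K_{n+1}/D_{n+1}$ and $\ker\rho_n=D_{n+1}/D_{n+2}$, which gives (i). Condition (ii) holds because $K_n$ is narrow, (iii) because $K_{n+1}\le\Ob_G(U_n)$, (iv) because $D_{n+1}<U_n^\F\le K_n$, and (v) because $U_n\le W_n\cap U_{n-1}$.

For the converse, let $\pi_n:G\to G_n$ be the projections and put $U_n=\pi_n\inv(B_n)$. By (iv) and (v), the $U_n$ form a base of open normal subgroups none of which is pro-$\F$. So $G$ is not virtually pro-$\F$. Let $N\unlhd G$ with $N\nleq U_k$. For $n\ge k$, condition (iii) gives $\pi_n(N)\ge P_n$, and hence
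\[
A_{n+1}\le\pi_{n+1}(N)\ker\rho_n\le\pi_{n+1}(N)\M_{G_{n+1}}(A_{n+1})
\]
by (i) and (ii). By Lemma~\ref{lem:narrow}(i), $\pi_{n+1}(N)\ge A_{n+1}\ge\ker\rho_n$. Thus $N\ker\pi_{n+1}=N\ker\pi_n$ for all $n\ge k$, and since $N$ is closed, $N\ge\ker\pi_k$. It follows that
\[
N\ge\pi_{k+1}\inv(A_{k+1})\ge U_{k+1}^\F\ne\triv,
\]
which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:ob} and~\ref{thm:chief}, taking each $\mc C_n$ to be the class of all finite groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G$ be the limit of a system as in the statement, with projections $\pi_n$. Put $U_n=\ker\pi_n$ and $Z_j=\varprojlim Z_{n,j}$, so that $\pi_n(Z_j)=Z_{n,j}$. By (i), $G$ is not virtually pro-$\F$. Given $\triv\ne N\unlhd G$, choose $j$ maximal with $N\le Z_j$, and then $n$ with $N\nleq Z_{j+1}U_n$. Applying (ii) to $\pi_m(N)$ gives $NU_m\ge U_{n+1}^\F$ for all $m>n$. Hence $N\ge U_{n+1}^\F$, and $G$ is $\F$-just infinite.

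Conversely, in all the cases listed $G$ has an oblique series $(Z_j)_{j\le r}$, by Theorem~\ref{thm:ob} and Proposition~\ref{prop:vn}; in cases (a)--(c) we can take $r=1$. Using Lemma~\ref{lem:basic}, choose open normal subgroups $U_1>U_2>\cdots$ with trivial intersection such that $U_n^\F\nleq U_{n+1}$, and such that every normal subgroup lying in some $Z_j$ but not in $Z_{j+1}U_n$ contains $U_{n+1}^\F$. Set $G_n=G/U_n$ and $Z_{n,j}=Z_jU_n/U_n$. Then (i) holds. A normal subgroup $N\le Z_{m,j}$ of $G_m$ is the image of the normal subgroup $\pi_m\inv(N)\cap Z_j$ of $G$, and (ii) follows.
\end{proof}

\section{Characterizations of the hereditarily $\F$-just infinite property}\label{sec:her}

\begin{lem}\label{lem:her}
Let $G$ be hereditarily $\F$-just infinite. Assume that (a) or (b) of Theorem~\ref{thm:main} holds, or that $\F\subseteq\mc N_c$. Then $G$ has a series $G=Z_0\ge\dots\ge Z_r=\triv$ of normal subgroups with the following property. For each $U\unlhd_o G$ there is $V\unlhd_o G$ such that $V^\F$ is contained in every subgroup that is normalized by $U$ and lies in some $Z_j$ but not in $Z_{j+1}U$. In cases (a)--(c) we can take $r=1$.
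\end{lem}

\begin{proof}
Let $L$ be an open subgroup of $G$. Each nontrivial normal subgroup of $L$ contains $V^\F$ for all sufficiently small $V\unlhd_o G$. In particular (a) passes from $G$ to $L$, and clearly so do (b) and (c). By Theorem~\ref{thm:ob} and Proposition~\ref{prop:vn}, there is a series $(Z_j)$ whose intersection with every such $L$ is oblique. A subgroup $N$ normalized by $U$ is normal in $L=NU$, and only finitely many subgroups $L$ contain $U$. The result follows.
\end{proof}

\begin{thm}\label{thm:her}
Suppose that an inverse system satisfies (i)--(v) of Theorem~\ref{thm:main} and also, for all $n$:
\begin{enumerate}[(i)]
\setcounter{enumi}{5}
\item $\ker\rho_n\le\M_{B_{n+1}}(A_{n+1})$;
\item every subgroup of $G_n$ normalized by $B_n$ and not contained in $B_n$ contains $P_n$.
\end{enumerate}
Then its limit is hereditarily $\F$-just infinite. In each of the cases (a)--(c), every hereditarily $\F$-just infinite group is the limit of such a system of virtually pro-$\F$ groups.
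\end{thm}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{thm:chief}. Let $H$ be open in the limit $G$ and let $\triv\ne N\unlhd H$. Choose $k$ such that $U_k\le H$ and $N\nleq U_k$. For $n\ge k$, condition (vii) gives $\pi_n(N)\ge P_n$, so
\[
A_{n+1}=(\pi_{n+1}(N)\cap A_{n+1})\ker\rho_n.
\]
By (vi) and Lemma~\ref{lem:narrow}(i), applied in $B_{n+1}$, we obtain $\pi_{n+1}(N)\ge A_{n+1}$. As before this implies $N\ge U_{k+1}^\F$. Hence $H$ is $\F$-just infinite.

For the converse we make two changes to the earlier construction. First, put $D_n=\M_{U_n}(K_n)$. This is a proper $G$-invariant subgroup of $K_n$, and it is nontrivial by Lemma~\ref{lem:basic}(iii) applied to $U_n$. Second, in \eqref{eq:choice} replace $\Ob_G(U_n)$ by the group $V^\F$ that Lemma~\ref{lem:her} provides for $U_n$, with $r=1$. Conditions (i)--(v) hold as before, and the two changes give (vi) and (vii) respectively.
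\end{proof}

\begin{thm}\label{thm:herfinite}
All assertions of Theorem~\ref{thm:finite} hold for the hereditarily $\F$-just infinite property, if in condition (ii) `normal subgroup of $G_m$' is replaced by `subgroup of $G_m$ normalized by $K_{m,n}$'.
\end{thm}

\begin{proof}
Follow the proof of Theorem~\ref{thm:finite}. If $N$ is a nontrivial normal subgroup of an open subgroup $H$, choose $n$ so that in addition $U_n\le H$. Then $\pi_m(N)$ is normalized by $K_{m,n}$, and again $N\ge U_{n+1}^\F$. For the converse, take the series from Lemma~\ref{lem:her}, and choose $U_{n+1}$ inside the group $V$ that it provides for $U_n$. If $N\le Z_{m,j}$ is normalized by $K_{m,n}$, then $\pi_m\inv(N)\cap Z_j$ is normalized by $U_n$ and maps onto $N$, so the stronger form of (ii) holds.
\end{proof}

\section{Formations with no universal criterion}

Represent each finite group by a multiplication table on a set $\{1,\dots,k\}$. There are then countably many surjections between finite groups. The inverse systems of finite groups form a closed set $\mc S$ of sequences of such surjections, so $\mc S$ is a Polish space.

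\begin{defn}\label{def:crit}
A \defbold{universal criterion} for a property of countably based profinite groups is an analytic set $\mc U\subseteq\mc S$ such that the limits of members of $\mc U$ are, up to isomorphism, exactly the groups with that property.
\end{defn}

This allows any criterion asserting the existence of a sequence of auxiliary finite data, such as marked subgroups, subject to a Borel condition. In particular, it allows arbitrary conditions on finitely many terms, imposed for all, almost all or infinitely many indices. The criteria of \cite{ReidInv} and those of Theorems~\ref{thm:finite} and~\ref{thm:herfinite} are of this kind.

To rule out a criterion we use the standard method of reduction from well-founded trees; see \cite{Kec}, and \cite{KNT} for other applications of descriptive set theory to profinite groups. Let $\bN=\{1,2,\dots\}$. A \emph{complex} is a family $T$ of finite subsets of $\bN$ that is closed under subsets and contains all singletons. It is \emph{well-founded} if it has no infinite strictly ascending chain.

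\begin{prop}\label{prop:GT}
Let $\F$ and $p$ be as in Theorem~\ref{thm:none}. There is a continuous map $T\mapsto\Lambda_T$ from the space of complexes to $\mc S$ such that the limit $G_T$ of $\Lambda_T$ is a soluble pro-$p$ group, and:
\begin{enumerate}[(i)]
\item if $T$ is well-founded, then $G_T$ is hereditarily $\F$-just infinite;
\item otherwise, $G_T$ is not $\F$-just infinite.
\end{enumerate}
\end{prop}

\begin{proof}
All subgroups of finite $p$-groups are subnormal. So among pro-$p$ groups, the property of being virtually pro-$\F$ passes to subgroups, as well as to quotients and finite products.

\emph{A matrix group.} Let $O=\bF_p[[t]]$, and let $\Gamma_d$ be the pro-$p$ group of upper triangular $d\times d$ matrices over $O$ with diagonal entries in $1+tO$. Some $p$-group outside $\F$ consists of upper unitriangular $d\times d$ matrices over $\bF_p$, for some $d$. The embeddings $(a_{ij})\mapsto(t^{k(j-i)}a_{ij})$ place a copy of it in every open subgroup of $\Gamma_d$. Hence there is a least $d$ for which $\Gamma_d$ is not virtually pro-$\F$, and $d\ge3$ by hypothesis.

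Let $\Gamma$ consist of the $\gamma\in\Gamma_d$ with $\gamma_{dd}=1$. As $\Gamma_d$ is the direct product of $\Gamma$ with the scalars, $\Gamma$ is not virtually pro-$\F$. Let $\Theta\le\Gamma$ be the unitriangular subgroup. Write $z(a)=1+ae_{1d}$ for $a\in O$, where the $e_{ij}$ are matrix units, and put $Z=z(O)$. We have $\gamma z(a)\gamma\inv=z(\gamma_{11}a)$. The two diagonal blocks of size $d-1$ embed $\Gamma/Z$ in $\Gamma_{d-1}\times\Gamma_{d-1}$, so $\Gamma/Z$ is virtually pro-$\F$. Note also that an element of $\Gamma$ centralizing an open subgroup of $\Theta$ commutes with all $e_{ij}$ for $i<j$, and so lies in $Z$.

\emph{The group $G_T$.} Let $M$ be the compact $O$-module of $O$-valued functions on the finite subsets of $\bN$ that vanish outside $T$. For $s\in T$, let $\delta_s$ take the value $1$ at $s$ and $0$ elsewhere. Define $O$-linear operators $x_i$ on $M$ by
\[
(x_if)(s)=\begin{cases}t^if(s\cup\{i\})&\text{if }i\notin s,\\0&\text{if }i\in s.\end{cases}
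\]
They commute and have square zero. The additive group $E=O^{\bN}$ therefore acts continuously on $M$, with $(a_i)$ acting as $\prod_i(1+a_ix_i)$. This element fixes $\delta_\emptyset$ and sends $\delta_{\{i\}}$ to $\delta_{\{i\}}+a_it^i\delta_\emptyset$, so $E$ is faithful on $t^kM$ for every $k$. Let $\gamma\in\Gamma$ act on $M$ as the scalar $\gamma_{11}$. The elements $(-a\delta_\emptyset)z(a)$ form a normal subgroup $\Delta$ of $M\rtimes(\Gamma\times E)$, and we set
\[
G_T=\bigl(M\rtimes(\Gamma\times E)\bigr)/\Delta.
\]
The groups $M$, $\Gamma$ and $E$ embed in $G_T$, with $Z$ identified with $O\delta_\emptyset$. The $n$th term of $\Lambda_T$ is the quotient obtained by replacing $O$ with $O/t^nO$ and $\bN$ with $\{1,\dots,n\}$. It depends only on which subsets of $\{1,\dots,n\}$ belong to $T$, so $T\mapsto\Lambda_T$ is continuous.

Since $G_T$ contains $\Gamma$, it is not virtually pro-$\F$. On the other hand, $G_T/Z$ embeds in
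\[
\Gamma/Z\times\bigl((M/O\delta_\emptyset)\rtimes((1+tO)\times E)\bigr).
\]
The second factor has elementary abelian derived subgroup, so $G_T/Z$ is virtually pro-$\F$.

\emph{Proof of (i).} Let $H$ be open in $G_T$ and let $\triv\ne N\unlhd H$. Choose $k\ge1$ such that $H$ contains $t^kM$, $t^kE$ and all elements of $\Gamma$ congruent to $1$ modulo $t^k$.

Suppose that $N\cap M=\triv$. The group $\Theta$ is normal in $G_T$ and is centralized by $M$ and $E$. As $H\cap\Theta$ is nilpotent with centre inside $Z\le M$, we also have $N\cap\Theta=\triv$. Thus $N$ centralizes $H\cap\Theta$ and $H\cap M$. If $m\gamma e\in N$ with $m\in M$, $\gamma\in\Gamma$ and $e\in E$, the first fact gives $\gamma\in Z$, and the second then shows that $e$ is trivial. So $N\le M$, a contradiction.

Hence there is $0\ne f\in N\cap M$. Since $T$ is well-founded, there is a set $s$ maximal subject to $f(s)\ne0$. The group $N\cap M$ is invariant under each $t^kx_i$, and $\bigl(\prod_{i\in s}t^kx_i\bigr)f$ is a nonzero multiple of $\delta_\emptyset$ by maximality of $s$. So $N\cap Z$ corresponds to a nonzero additive subgroup of $O$. This subgroup is invariant under multiplication by $1+t^kO$, so it contains a nonzero ideal and has finite index. It follows that an open subgroup of $H/(N\cap Z)$ embeds in $G_T/Z$. Therefore $H/N$ is virtually pro-$\F$.

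\emph{Proof of (ii).} There is an infinite set $I\subseteq\bN$ all of whose finite subsets lie in $T$. Let $Y$ consist of the $f\in M$ that vanish on sets not contained in $I$ and satisfy
\[
f(s\cup\{i\})\equiv f(s)\pmod{t^i}\qquad\text{for all finite }s\subseteq I\text{ and all }i\in I.
\]
This is a closed $O$-submodule. It is nonzero, as it contains the indicator function of the family of finite subsets of $I$.

We check that $x_jf\in Y$ for $f\in Y$. If $j\notin I$, then $x_jf=0$. If $j\in I$, then $x_jf$ vanishes on sets not contained in $I$. Its congruence for $i=j$ holds because all its values are divisible by $t^j$. For $i\ne j$, both sides vanish if $j\in s$, and otherwise the congruence follows from that for $f$ at $s\cup\{j\}$. Thus $Y\unlhd G_T$.

If $f\in Y\cap O\delta_\emptyset$, then $f(\emptyset)\equiv f(\{i\})=0$ modulo $t^i$ for all $i\in I$, so $f=0$. Hence $Y\cap Z=\triv$, and $G_T$ is not $\F$-just infinite, by Lemma~\ref{lem:basic}(i).
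\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Two systems $(G_n)$ and $(H_n)$ in $\mc S$ have isomorphic limits exactly when there are increasing sequences $(m_i)$, $(n_i)$ and surjections
\[
G_{m_1}\leftarrow H_{n_1}\leftarrow G_{m_2}\leftarrow H_{n_2}\leftarrow\cdots
\]
whose consecutive composites are the maps of the two systems. This is an analytic relation. By Proposition~\ref{prop:GT}, a universal criterion for either property would therefore make the set of well-founded complexes analytic.

Identify $\bN$ with the set of finite sequences of natural numbers. To a tree $\tau$ of such sequences, assign the complex consisting of the finite chains in $\tau$ and all singletons. This assignment is continuous, and the complex is well-founded exactly when $\tau$ has no infinite branch. But the set of trees with no infinite branch is not analytic \cite[27.1 and 14.11]{Kec}.
\end{proof}

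\begin{proof}[Proof of Corollary~\ref{cor:words}]
For $\F=\mc N_c$, use Theorems~\ref{thm:finite} and~\ref{thm:herfinite}. If $\F$ is not of this form, the word has a subword $[u,v]$ in which both $u$ and $v$ are commutators, so it is a law in all metabelian groups. It is nontrivial in the free group, which is residually a finite $p$-group, so it fails in some finite $p$-group. Thus Theorem~\ref{thm:none} applies.
\end{proof}

\section{Further remarks on virtually nilpotent quotients}

We finish with three examples concerning case (c). The first shows that its exclusion of virtually nilpotent groups is needed, and that $r=1$ does not always suffice in Theorem~\ref{thm:finite}.

\begin{ex}\label{ex:heis}
The Heisenberg group $G=\langle x,y\rangle$ over $\bZ_p$ is $\mc N_1$-just infinite. Put $z=[x,y]$ and let $H$ be an open subgroup with $z\notin H$. For large $i$, the normal closure of $zx^{p^i}$ is not contained in $H$, and it meets the centre in $\langle z^{p^i}\rangle$. Hence $\Ob_G(H)=\triv$, and by Theorem~\ref{thm:chief} there is no system for $G$ as in Theorem~\ref{thm:main}.
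\end{ex}

The other two examples have the form $G=R\rtimes(1+\fm)$, where $R=\bF_p+\fm$ is an infinite profinite local domain with maximal ideal $\fm$. Such a group is not virtually nilpotent. As $R$ is self-centralizing, each nontrivial normal subgroup meets $R$ in a nonzero ideal.

\begin{ex}\label{ex:big}
Let $F_k$ be the field of order $p^{2^k}$, and let $R$ be the ring of series $\sum_{k\ge0}c_kt^k$ with $c_k\in F_k$. If $f\in R$ has valuation $m$, the coefficient of $t^k$ in $t^m/f$ lies in $F_{k+m}$, so $t^{2m}\in fR$. The open ideal $I_n$ of series of valuation at least $n$ satisfies $I_n^2\subseteq t^nR$. So $I_n\rtimes(1+I_n)$ is abelian modulo $t^nR$, and $G$ is $\mc N_1$-just infinite and covered by case (c).

This group is not Fitting-free. It is not finitely generated either, since $\gamma_2(G)/\gamma_3(G)$ maps onto the infinite elementary abelian group $\fm/tR$. Each of the infinitely many open ideals $I$ with $tR\le I\le\fm$ is the derived subgroup of the open normal subgroup $R\rtimes(1+I)$. Thus an open subgroup avoiding $t$ fails to contain infinitely many such derived subgroups, and the finiteness theorem of \cite{KQ} does not extend to $G$.
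\end{ex}

\begin{ex}
The bound on the class cannot be dropped from case (c) of Theorem~\ref{thm:ob}. Let
\[
R=\bF_p+\prod_{k\ge1}t^ky^{-(k-1)^2}\bF_p[[y]]\subseteq\bF_p((y))[[t]],
\]
with the product topology. Then $\fm^2\subseteq tR$. A nonzero $f\in R$ can be written as $at^m(1+g)$, where $a\in\bF_p((y))$, the series $g$ has no constant term, and its coefficient of $t^k$ has a pole of order at most $k^2+Ck$ for some constant $C$. This bound is superadditive, so it also holds for $(1+g)\inv$. Hence $t^n\in fR$ for large $n$, and every proper quotient of $G$ is nilpotent.

Let $H$ be an open subgroup of $G$ avoiding $t^2\in R$. For large $j$, the ideal $(t^2+ty^j)R$ is not contained in $H$. The lowest term of $t^n/(t^2+ty^j)$ is $y^{-j}t^{n-1}$, so no fixed $t^n$ lies in infinitely many of these ideals. Therefore $\Ob_G(H)=\triv$.
\end{ex}

\end{document}
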